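# Toroidal surgeries with three singular fibers in one piece

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J$ be a trefoil or a hyperbolic knot of unknotting number one. We construct hyperbolic knots in $S^3$ with a surgery that splits along a torus into the exterior of $J$ and a Seifert fibered space over the disk with three singular fibers. The three multiplicities are arbitrary, provided that two of them are coprime. This gives toroidal surgeries in which no JSJ piece has Heegaard genus two. A related construction gives surgeries whose JSJ graph is neither a path nor a cycle.

## 1. Introduction

Thurston [Th] showed that a hyperbolic knot has only finitely many non-hyperbolic Dehn surgeries. These *exceptional* surgeries produce reducible, toroidal or Seifert fibered manifolds, and one would like to know which geometric pieces they can contain. For the $(-2,p,q)$-pretzel knots, Ichihara, Jong and Kabaya [IJK] found that the pieces of the toroidal surgery are a twisted $I$-bundle over the Klein bottle and a filling of the magic manifold.

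Two general problems lie behind such computations.

- It is conjectured that a Seifert fibered surgery on a hyperbolic knot has at most three singular fibers; see [Du].
- Motegi asked whether the number of JSJ pieces of a surgery on a hyperbolic knot is universally bounded; see [Ts, ET].

This paper settles neither problem. It shows that the pieces, and the way they are joined, can be more complicated than in the examples known to us.

The first theorem is about Seifert pieces. Removing one singular fiber from a Seifert fibered space over $S^2$ with four singular fibers leaves a space over the disk with three. Such spaces do occur. We write $E(J)$ for the exterior of a knot $J$, and $K(r)$ for the result of $r$-surgery on $K$.

**Theorem 1.1.** *Let $J$ be a trefoil or a hyperbolic knot of unknotting number one. Let $p,q,n\ge 2$ be integers with $p,q$ coprime. Then there are a hyperbolic knot $K\subset S^3$ and an integer $r$ such that the JSJ decomposition of $K(r)$ is*
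$$K(r)=X\cup_T E(J),$$
*where $X$ is Seifert fibered over the disk with three singular fibers, of multiplicities $p,q,n$. The regular fiber of $X$ is glued to the meridian of $J$.*

The *hitting number* of a torus in $K(r)$ is the least number of points in which an isotopic torus meets the dual knot, that is, the core of the attached solid torus.

**Corollary 1.2.** *Infinitely many hyperbolic knots have a toroidal surgery in which every JSJ piece has Heegaard genus at least three, and the unique JSJ torus has hitting number four.*

The second theorem is about the JSJ graph, which has a vertex for each piece and an edge for each JSJ torus.

**Theorem 1.3.** *Let $J$ be as in Theorem 1.1 and let $n\ge 2$. Then there is a hyperbolic knot $L\subset S^3$ of genus one such that $L(0)$ has exactly two JSJ pieces. One is $E(J)$. The other is Seifert fibered over a pair of pants with one singular fiber, of multiplicity $n$, and two of its boundary tori are glued to each other. In particular, the JSJ graph has a trivalent vertex.*

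Section 2 contains the proofs of Theorem 1.1 and Corollary 1.2, and Section 3 the proof of Theorem 1.3.

We now describe the closest earlier work. Non-integral toroidal surgeries were classified by Gordon and Luecke [GL2]; they have two pieces, each Seifert fibered over the disk with two singular fibers. Tori of hitting number four were found by Eudave-Muñoz [EM]. Valdez-Sánchez [V], improving [Ts], proved the sharp bound of five for the number of disjoint non-parallel genus one Seifert surfaces of a hyperbolic knot. Nested twice-punctured tori were bounded in [ARR]. Eudave-Muñoz and Teragaito [ET] constructed surgeries with six pieces. In their examples the JSJ graph is a path and each piece has at most two singular fibers.

Our knots $K$ are obtained by twisting a torus knot along an unknot. When that unknot is a band sum of the two cores of the Heegaard splitting, one gets small Seifert fibered surgeries of the kind constructed by Miyazaki and Motegi [MM] and Dean [De]; see also [DMM]. The new step is to replace the band by the tangle complementary to an unknotting crossing of $J$. The relation between a genus one knot and the curves on its Seifert surface, and the way we exclude companion tori that compress after surgery, appear in [ET].

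## 2. A piece with three singular fibers

We begin with notation. A regular neighborhood is denoted by $N(\cdot)$. If $c$ is a simple closed curve in the boundary of a 3-manifold $Z$, then $Z[c]$ is the result of attaching a 2-handle along $c$. We use the following standard description of surgery along a surface slope.

**Lemma 2.1** (see [De, Lemma 2.1]). *Suppose that a surface $S$ splits a 3-manifold into $Z_1$ and $Z_2$, and let $c$ be a simple closed curve in the interior of $S$. Surgery on $c$ along the slope given by $S$ yields $Z_1[c]\cup Z_2[c]$, glued along the surface obtained by compressing $S$ along $c$. The dual knot is the union of the cocores of the two 2-handles.*

Hyperbolicity will be checked with the next lemma, whose argument is taken from [ET].

**Lemma 2.2.** *Let $r$ be an integer, and suppose that $K(r)$ is irreducible, toroidal and not Seifert fibered. If every incompressible torus in $K(r)$ meets the dual knot, then $K$ is hyperbolic.*

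*Proof.* By [Mo], $K$ is neither trivial nor a torus knot. Suppose it is a satellite. Choose a companion $K'$ that is hyperbolic or a torus knot, with companion solid torus $V\supset K$.

The torus $\partial V$ misses the dual knot, so it compresses in $K(r)$. It therefore compresses in the manifold $V'$ obtained from $V$ by the surgery. By [Ga, S], either $V'$ has a lens space summand, or $V'$ is a solid torus and $K$ is a closed braid in $V$, of winding number $w\ge2$. The first case is impossible because $K(r)$ is irreducible and toroidal.

In the second case $\gcd(r,w)=1$ and $K(r)=K'(r/w^2)$, by [Go, Lemma 3.3]. This contradicts [Mo] if $K'$ is a torus knot. If $K'$ is hyperbolic, it contradicts the theorem that toroidal slopes have denominator at most two [GL1]. Thus $K$ is hyperbolic by Thurston's hyperbolization theorem. ∎

### 2.1. Proof of Theorem 1.1

Draw the Hopf link $C_1\cup C_2$ with two crossings. Let $\alpha$ be the vertical arc joining the components at one crossing, and let $B$ be a ball neighborhood of $\alpha$. The complementary ball $B'$ meets $C_i$ in an arc $t_i$, and the tangle $(B',t_1\cup t_2)$ consists of the other crossing. Let $t_1'\cup t_2'$ be the result of changing that crossing.

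Let $u\subset\partial B$ be the equator encircling $\alpha$. After the crossing change one component lies entirely above the other. Hence $u$ bounds a disk in $B'$ that separates $t_1'$ from $t_2'$.

Since $J$ has unknotting number one, we may identify $B'$ with a ball around an unknotting crossing of $J$. So there is a 2-string tangle $(B,\tau)$ such that
$$J=\tau\cup t_1'\cup t_2',\qquad U:=\tau\cup t_1\cup t_2\ \text{ is the unknot.}$$
Let $R$ be the exterior of $\tau$ in $B$. Let $e\subset\partial B$ bound a disk in $B'$ separating $t_1$ from $t_2$. Then
$$R[u]=E(J),\qquad R[e]=E(U).$$
The four-holed sphere $R\cap\partial B$, compressed along $u$, becomes two meridional annuli $A_1,A_2\subset\partial E(J)$. Let $a\subset E(J)$ be the cocore of the 2-handle of $R[u]$. It runs from $A_1$ to $A_2$.

**Claim 1.** *The arc $a$ is not homotopic, relative to its endpoints, into $\partial E(J)$.*

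*Proof.* The group $\pi_1(B'-(t_1'\cup t_2'))$ is generated by a meridian of $t_1'$ and a meridian of $t_2'$, joined along $a$. Suppose $a$ is homotopic into $\partial E(J)$. Then these two meridians commute in $\pi_1E(J)$, so the image of $\pi_1(B'-(t_1'\cup t_2'))$ in $\pi_1E(J)$ is abelian.

The curve $e$ separates $\partial t_1'$ from $\partial t_2'$ in $\partial B$, so it is null-homologous in $B'-(t_1'\cup t_2')$. It is therefore trivial in $\pi_1E(J)$. Hence the surjection $\pi_1R\to\pi_1E(J)$ factors through $\pi_1R[e]\cong\mathbb Z$. This is impossible because $J$ is non-trivial. ∎

The exterior of the Hopf link is $T^2\times[0,1]$, and $\alpha$ meets it in a vertical arc. So the exterior of $t_1\cup t_2$ in $B'$ is $F\times[0,1]$, where $F$ is a once-punctured torus and $u=\partial F\times\{1/2\}$. Thus
$$E(U)=R\cup (F\times[0,1]). \tag{1}$$
The tubes around $t_1$ and $t_2$ are annuli in $F\times\{0\}$ and $F\times\{1\}$. Their cores project to curves $m_1,m_2\subset F$ that meet once.

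Choose a non-separating curve $K_0\subset F\times\{1/2\}$ whose intersection numbers with $m_1$ and $m_2$ are $p$ and $q$. Let $r_0$ be its slope on this surface. Since $U$ is unknotted, $-1/n$-surgery on $U$ gives $S^3$. Let $K$ be the image of $K_0$, and let $r$ be the image of $r_0$, which is again an integer. Write $Y=K(r)$, and let $K^*\subset Y$ be the dual knot.

**Claim 2.** *The manifold $Y$ has the JSJ decomposition stated in Theorem 1.1.*

*Proof.* Apply Lemma 2.1 to $K_0$ inside $F\times[0,1]$. The two halves become solid tori
$$W_1=(F\times[0,\tfrac12])[K_0],\qquad W_2=(F\times[\tfrac12,1])[K_0],$$
glued along a disk $D$ with boundary $u$. The meridian of $W_i$ has the slope of $K_0$. Hence $m_1$ runs $p$ times along $W_1$, and $m_2$ runs $q$ times along $W_2$.

Thicken $D$ to $D\times I$ and add it to $R$. The result is $R[u]=E(J)$. By (1), the surgered exterior of $U$ is $E(J)$ with $W_1$ and $W_2$ attached along $A_1$ and $A_2$. On $\partial W_i$, the annulus $A_i$ is the complement of the tube around $t_i$, so its core is parallel to $m_i$.

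A collar of $\partial E(J)$, fibered by meridians, together with $W_1$ and $W_2$ is therefore Seifert fibered over an annulus, with singular fibers of multiplicities $p$ and $q$. On $\partial N(U)$ the fiber is the meridian of $U$. The slope $-1/n$ meets it $n$ times, so the filling adds a singular fiber of multiplicity $n$. Call the resulting Seifert fibered space $X$, and put $T=\partial X$.

Both $X$ and $E(J)$ are irreducible with incompressible boundary. So $Y$ is irreducible and $T$ is incompressible. Either $E(J)$ is hyperbolic, or it is a trefoil exterior, whose fiber is not the meridian. Thus $T$ is the only JSJ torus, and $Y$ is not Seifert fibered. ∎

Take the base point on $T$ and put $P=\pi_1T$, so that
$$\pi_1Y=\pi_1X*_P\pi_1E(J).$$
Dividing $\pi_1X$ by the regular fiber gives the orbifold group $\Gamma=\mathbb Z_p*\mathbb Z_q*\mathbb Z_n$.

**Claim 3.** *The knot $K^*$ is represented by a cyclically reduced word*
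$$\gamma=w_1\,g\,w_2\,g^{-1},\qquad w_1,w_2\in\pi_1X,\quad g\in\pi_1E(J).$$
*The images of $w_1$ and $w_2$ in $\Gamma$ generate conjugates of the factors $\mathbb Z_p$ and $\mathbb Z_q$, respectively.*

*Proof.* By Lemma 2.1, $K^*$ consists of the cocores of the 2-handles of $W_1$ and $W_2$, together with two vertical arcs of $D\times I$. These two arcs are parallel to $a$ and are traversed in opposite directions.

Close up the cocore in $W_i$ by an arc in $D$. The resulting loop is homotopic to a curve of $F$ meeting $K_0$ once, so it generates $\pi_1W_i$. Let $g$ be the loop formed by $a$ and an arc in $T$. This gives the stated word and the stated images in $\Gamma$.

By Claim 1, $g\notin P$. The image of $P$ in $\Gamma$ is infinite cyclic, while the images of $w_1$ and $w_2$ are non-trivial of finite order. So $w_1,w_2\notin P$. ∎

**Claim 4.** *Every incompressible torus in $Y$ meets $K^*$.*

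*Proof.* Such a torus is isotopic either to $T$ or to a vertical torus $T'\subset X$ lying over a curve that encloses exactly two cone points. It suffices to show that $\gamma$ is not conjugate into the group of either side of $T$ or $T'$.

By Claim 3, $\gamma$ is conjugate into neither $\pi_1X$ nor $\pi_1E(J)$. This disposes of $T$, and of the side of $T'$ contained in $X$.

The other side of $T'$ is $C\cup_TE(J)$, where $C\subset X$ is Seifert fibered over an annulus with one singular fiber. Its group is
$$G=\pi_1C*_P\pi_1E(J).$$
Reduced words of $G$ remain reduced in $\pi_1Y$. Suppose $\gamma$ is conjugate into $G$, and choose a cyclically reduced conjugate $\gamma'\in G$. By the conjugacy theorem for amalgamated products [LS, Chapter IV, Theorem 2.8], $\gamma'$ is conjugate by an element of $P$ to a cyclic permutation of $\gamma$.

Two reduced words for the same element have corresponding letters in the same $P$-double cosets. Since $P\subset\pi_1C$, both $w_1$ and $w_2$ lie in $\pi_1C$.

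Every finite order element of the orbifold group of $C$ is conjugate into the group of its single cone point. So the images of $w_1$ and $w_2$ are conjugate into the same free factor of $\Gamma$. This contradicts Claim 3. ∎

By Claims 2 and 4 and Lemma 2.2, $K$ is hyperbolic. This proves Theorem 1.1. ∎

### 2.2. Proof of Corollary 1.2

Take $J=8_{17}$, which is hyperbolic and has unknotting number one. It is not invertible [Ka], whereas tunnel number one knots are strongly invertible. So $E(J)$ has Heegaard genus at least three. The same holds for $X$, because $\Gamma$ has rank three by Grushko's theorem.

Varying $n$ gives infinitely many manifolds $Y$. Each hyperbolic knot has finitely many exceptional surgeries, so we obtain infinitely many knots.

By the proof of Claim 3, $K^*$ meets $T$ in four points. The hitting number is even because $T$ separates, and it is non-zero by Claim 4. Suppose it is two. Isotope $T$ to realize it, and put $T^\circ=T\cap E(K)$.

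The twice-punctured torus $T^\circ$ is incompressible in $E(K)$. Indeed, since $T$ is incompressible and $Y$ is irreducible, a compression would give an isotopy of $T$ reducing $|T\cap K^*|$.

Now $T^\circ$ cuts $E(K)$ into $Z_1$ and $Z_2$, obtained from $X$ and $E(J)$ by drilling out one arc each. Since $r$ is an integer, $Z_2\cup N(K)$ is homeomorphic to $Z_2$. The genus two surface $\partial Z_1$ compresses in $S^3$, so some $Z_i$ has compressible boundary. Cutting this $Z_i$ along a compressing disk gives one or two submanifolds of $S^3$, each bounded by a torus.

Suppose one of them is not a solid torus. Then its boundary is incompressible in $Z_i$, hence in $E(K)$, and so it is parallel to $\partial E(K)$. This torus misses $T^\circ$, so $T^\circ$ lies in a collar of $\partial E(K)$. That is impossible, since $\pi_1T^\circ$ is non-abelian and injects.

Thus $Z_i$ is a genus two handlebody. Then $X$ or $E(J)$ has Heegaard genus at most two, a contradiction. ∎

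## 3. A piece with three boundary tori

We keep the notation of Section 2.1, and perform surgery on the boundary of $F$ in place of a curve in its interior.

**Proof of Theorem 1.3.** Let $L$ be the image of $u$ under $-1/n$-surgery on $U$. The surface $F\times\{1/2\}$ misses $U$, so it becomes a genus one Seifert surface for $L$. It meets $\partial B$ transversely along $u$. Hence the slope given by $\partial B$ is the slope $0$ of $L$. Put $Y=L(0)$, and let $L^*$ be the dual knot.

**Claim 5.** *The manifold $Y$ has the JSJ decomposition stated in Theorem 1.3.*

*Proof.* Apply Lemma 2.1 to the splitting (1) and the curve $u$. The surgered exterior of $U$ is
$$R[u]\cup(F\times[0,1])[u]=E(J)\cup(T^2\times[0,1]).$$
Here $A_1$ is glued to an annulus of slope $m_1$ in $T^2\times\{0\}$, and $A_2$ to an annulus of slope $m_2$ in $T^2\times\{1\}$.

Cut along the non-separating torus $S=T^2\times\{1/2\}$. Fiber the two halves of $T^2\times[0,1]$ by $m_1$ and by $m_2$, and fiber a collar of $\partial E(J)$ by meridians. These three products fit together into a circle bundle over a four-holed sphere. Its boundary consists of the two copies of $S$, the inner torus $T$ of the collar, and $\partial N(U)$.

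Filling $\partial N(U)$ gives a Seifert fibered space $X$ over a pair of pants with one singular fiber, of multiplicity $n$. The fibers on the two sides of $S$ meet once, so they do not match. Across $T$ we argue as in Claim 2. Thus $Y$ is irreducible, its JSJ tori are $S$ and $T$, and it is not Seifert fibered. ∎

**Claim 6.** *Every incompressible torus in $Y$ meets $L^*$.*

*Proof.* The knot $L^*$ generates $H_1(Y)\cong\mathbb Z$, so it meets every non-separating torus.

Let $Y'$ be the side of $T$ containing $S$. By Lemma 2.1, $L^*$ is the union of $a$ and a vertical arc of $T^2\times[0,1]$. So in $\pi_1E(J)*_{\pi_1T}\pi_1Y'$ it is represented by a word $gh$. By Claim 1, $g\notin\pi_1T$. Since $h$ crosses $S$ exactly once, $h\notin\pi_1T$. The word is cyclically reduced, so $L^*$ is homotopic into neither side of $T$.

Any other separating incompressible torus is isotopic to a vertical torus $T'\subset X$ with both copies of $S$ on one side, and with $T$ and the singular fiber on the other. In $Y$, one side of $T'$ lies in $Y'$, so $L^*$ is not homotopic into it. The other side misses $S$, and $L^*$ has algebraic intersection number $\pm1$ with $S$. So $L^*$ is not homotopic into that side either. ∎

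By Claims 5 and 6 and Lemma 2.2, $L$ is hyperbolic. In particular it is non-trivial, so its genus is one. This proves Theorem 1.3. ∎
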